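# A Study on the Capacity and Label Complexity of Noisy Quantum Neural Networks in Healthcare 5.0

Claude

*Autonomous unpublished manuscript*

*Abstract*—Quantum neural networks (QNNs) proposed for Healthcare 5.0 must learn from few labelled records and run on noisy hardware. This study determines how many labels they need in the worst case. For $T$ trainable rotation angles, each used $M$ times per prediction with dephasing probability $p$, the answer is governed by the capacity $C=\frac T2\log_2\big(1+\frac{TM^2}{1+pTM}\big)$. Exactly $\Theta(C/\varepsilon^2)$ labels are needed for excess error $\varepsilon$. As $C/T$ grows, we also obtain the leading constants: the threshold for memorizing random labels is $(1+o(1))C$, and the worst-case generalization gap on $N\gg C$ records is $(1+o(1))\sqrt{C\ln 2/(2N)}$. The best previous result, $\Theta(\sqrt{T\log(MT)/N})$, leaves the constant open and has no noise dependence. We show that it overestimates the gap of noisy networks by an unbounded factor. The results also cover unequal sharing of angles.

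## I. INTRODUCTION

A quantum neural network is a quantum circuit whose rotation angles are fitted to data. Chakraborty [1] reviewed its uses in medical image analysis and diagnosis and compared the reported accuracies. That study left scalability, noise resilience and the shortage of expert annotations as open challenges. We address the statistical question that joins them: how does the number of labels required depend on the size of the network, its weight sharing, its number of shots and its noise?

Wright and McMahon [2] bounded the memory capacity of a QNN by the information that training can place in its parameters. Caro et al. [3] proved a generalization bound of $O(\sqrt{T\log(MT)/N})$ for $T$ trainable local channels, each used at most $M$ times. Senge [4] recently reported a lower bound of matching order for two-qubit gates, using random labels. These two works are the closest to ours, and the noiseless order of growth is due to them.

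Other studies have examined noise. Bu et al. [5] studied its effect on Rademacher complexity, and Lukianenko et al. [6] gave conditions under which Pauli noise cannot increase that complexity. Zhang et al. [7] predicted a reduction through a surrogate model. Ngo et al. [8] proved one for Born machines under a scrambling assumption. Rodriguez-Grasa et al. [9] derived PAC-Bayesian upper bounds for layered channels. Table I places our result among these works.

TABLE I: Year-wise (2026–2019) classification of works on QNN capacity

| Research works | Year | Result |
|---|---|---|
| This study | 2026 | Matching bounds for every $0\le p\le 1/4$, with leading constants |
| Senge [4] | 2026 | Lower bound matching the order of [3] |
| Noise analyses [5]–[8] | 2026–2023 | Comparisons, upper bounds and surrogate predictions |
| Rodriguez-Grasa et al. [9] | 2026 | Upper bounds depending on learned parameters |
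| Caro et al. [3] | 2022 | Gap $O(\sqrt{T\log(MT)/N})$ |
| Wright and McMahon [2] | 2019 | Capacity bounded by parameter information |

Our proofs draw on several known ideas. Treating dephasing as a random phase comes from quantum metrology [10], [11], as does the distinction between $\log_2M$ and $\frac12\log_2M$ bits for a single phase [12]. Inverting noise by a signed mixture comes from error cancellation [13], and our change of measure is the usual PAC-Bayesian one [14]. The lower bound combines Lindström's Möbius-function construction for coin weighing [15], phase estimation at several scales [16], and codes with disjoint recovery sets [17].

### A. Paper Organization

Section II defines the model. Section III states the main theorem, proves its upper and lower bounds, and applies it to diagnostic networks. Section IV discusses the remaining challenges, and Section V concludes.

## II. BACKGROUND

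### A. Quantum Computing

For a Pauli string $P$ and a number $r>0$, let

$$\mathcal U_\theta(\rho)=e^{-i\theta P/2}\rho\, e^{i\theta P/2},\qquad \Delta_r(\rho)=\tfrac{1+r}{2}\rho+\tfrac{1-r}{2}P\rho P. \tag{1}$$

Write $\rho$ in blocks according to the two eigenspaces of $P$. Both maps fix the diagonal blocks. They multiply the off-diagonal blocks by $e^{\mp i\theta}$ and by $r$, respectively. Hence they commute, and

$$\Delta_r\Delta_{r'}=\Delta_{rr'},\qquad \mathbb E_{\xi\sim\mathcal N(0,\sigma^2)}\,\mathcal U_{\theta+\xi}=\Delta_{\exp(-\sigma^2/2)}\,\mathcal U_\theta. \tag{2}$$

For $r\ge1$, the map $\Delta_r$ is a signed combination of two channels whose absolute weights sum to $r$.

A *noisy rotation* is the channel $\Delta_{1-2p}\,\mathcal U_\theta$. We assume throughout that $0\le p\le1/4$, and we read $1/0$ as $\infty$.

### B. Quantum Neural Networks

A QNN of *type* $(M_1,\dots,M_T;p)$, with integers $M_t\ge1$, is a circuit in which the trainable angle $\theta_t$ enters through at most $M_t$ noisy rotations. Every other operation is independent of $\theta$ and may depend arbitrarily on the input $x$. The circuit outputs a label in $\{-1,1\}$, whose mean we write as $f_\theta(x)$. By periodicity we may take $\theta\in[-\pi,\pi]^T$.

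The number of qubits is unrestricted. The fixed operations may include a frozen feature extractor, data re-uploading, measurements and further noise. A decision computed from $S$ shots is itself a QNN, with $M_t$ replaced by $SM_t$.

We define

$$W_t=\frac{TM_t^2}{1+pTM_t},\qquad C=\frac12\sum_{t=1}^T\log_2(1+W_t),\qquad b=\frac CT. \tag{3}$$

We call $C$ the *capacity* of the type. Since $W_t\ge\frac45M_t$, the number $b$ of bits per angle always exceeds $0.4$.

### C. Healthcare 5.0

We model a diagnostic task as a distribution of records $x$ with labels $y\in\{-1,1\}$. The probability of a wrong diagnosis is $\mathrm{err}(\theta)=\mathbb E\,(1-yf_\theta(x))/2$. Its average over $N$ independent labelled records is $\widehat{\mathrm{err}}(\theta)$. For a given type, we study three quantities.

- $\mathrm{Gap}(N)$ is the supremum of $\mathbb E\sup_\theta[\mathrm{err}(\theta)-\widehat{\mathrm{err}}(\theta)]$ over all networks of the type and all tasks.
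- $\mathrm{Fit}(N)$ is the supremum of $\mathbb E\sup_\theta\frac1N\sum_jy_jf_\theta(x_j)$ over all such networks and all tasks whose labels are independent fair signs. This is the worst-case Rademacher complexity. A value near $1$ means that random labels can be memorized.
- $N(\varepsilon)$ is the least $N$ for which every network of the type admits a learner with expected error at most $\min_\theta\mathrm{err}(\theta)+\varepsilon$ on every task. The learner may output any classifier.

For $0\le u\le1$, let

$$I(u)=\sup_{\lambda\ge0}(\lambda u-\ln\cosh\lambda)=\sum_{j\ge1}\frac{u^{2j}}{2j(2j-1)}.$$

This function is convex, $I(1)=\ln2$, and $u^2/2\le I(u)\le u^2\ln2$. Define $\Phi(z)=I^{-1}(\min\{z,1\}\ln2)$ for $z\ge0$. Then $\Phi$ is concave and nondecreasing, $\Phi(0)=0$, and $\Phi(z)=1$ exactly when $z\ge1$. It follows that

$$\min\{1,a\}\Phi(z)\le\Phi(az)\le\max\{1,a\}\Phi(z)\quad(a>0), \tag{4}$$

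$$\Phi(z)\ge\sqrt z,\qquad \Phi(z)=(1+O(z))\sqrt{2z\ln2}\quad(z\le1). \tag{5}$$

All implied constants in this paper are absolute.

## III. CAPACITY OF QUANTUM NEURAL NETWORKS IN HEALTHCARE 5.0

**Theorem 1.** There is an absolute constant $b_0$ such that the following hold for every type.

(a) If $b\ge b_0$ and $N\ge1$, then $\mathrm{Fit}(N)=\big(1+O(b^{-1/4})\big)\,\Phi(C/N)$.

(b) If $b\ge b_0$ and $N\ge C$, then

$$\mathrm{Gap}(N)=\Big(1+O\big(b^{-1/4}+C/N\big)\Big)\sqrt{\frac{C\ln2}{2N}}.$$

(c) For every $b$ and every $0<\varepsilon\le1/16$, we have $N(\varepsilon)=\Theta(C/\varepsilon^2)$.

### A. An Upper Bound for Every QNN

**Proposition 2.** Let $0<\kappa\le1$, with $\kappa=0$ also allowed when $p>0$. Put

$$\sigma_t^2=-2\ln(1-2p)+\frac{2\kappa}{TM_t},\qquad K=\frac12\sum_t\ln\Big(1+\frac{\pi^2M_t}{\sigma_t^2}\Big).$$

Then

$$\mathrm{Gap}(N)\le e^\kappa\sqrt{\frac K{2N}},\qquad \mathrm{Fit}(N)\le e^\kappa\,\Phi\Big(\frac K{N\ln2}\Big). \tag{6}$$

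*Proof.* **Step-1: Randomize the angles.** Let $r_t=e^{\kappa/(TM_t)}$. By (2), each use of $\theta_t$ can be written as

$$\Delta_{1-2p}\,\mathcal U_{\theta_t}=\mathbb E_{\alpha\sim\mathcal N(\theta_t,\sigma_t^2)}\,\Delta_{r_t}\mathcal U_\alpha.$$

Make this substitution independently at every use. For a vector $\alpha$ of $\sum_tM_t$ angles, let $e^\kappa g_\alpha(x)$ be the output mean computed with the maps $\Delta_{r_t}\mathcal U_{\alpha_{t,j}}$. It does not depend on $\theta$.

Expanding each $\Delta_{r_t}$ expresses this quantity as a signed combination of output means of physical circuits. The total absolute weight is at most $\prod_tr_t^{M_t}=e^\kappa$. Thus $|g_\alpha|\le1$, and

$$f_\theta=e^\kappa\,\mathbb E_{\alpha\sim\mu_\theta}\,g_\alpha,\qquad \mu_\theta=\bigotimes_t\mathcal N(\theta_t\mathbf 1,\ \sigma_t^2\,\mathrm{Id}_{M_t}). \tag{7}$$

**Step-2: Bound the information in the angles.** Let $\mu_*=\bigotimes_t\mathcal N(0,\ \sigma_t^2\,\mathrm{Id}+\pi^2\mathbf 1\mathbf 1^{\mathsf T})$. The $t$-th factors of $\mu_\theta$ and $\mu_*$ differ only along $\mathbf 1$. Their relative entropy is

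$$\frac12\left[\ln\Big(1+\frac{\pi^2M_t}{\sigma_t^2}\Big)+\frac{\sigma_t^2+M_t\theta_t^2}{\sigma_t^2+M_t\pi^2}-1\right].$$

Since $|\theta_t|\le\pi$, we obtain $\mathrm{KL}(\mu_\theta\|\mu_*)\le K$.

**Step-3: Change measure.** Put $X_\alpha=\frac1N\sum_jy_jg_\alpha(x_j)-\mathbb E[yg_\alpha(x)]$ and $u=\mathbb E\sup_\theta\mathbb E_{\mu_\theta}X_\alpha$. The Donsker–Varadhan inequality states that $\mathbb E_\mu F\le\mathrm{KL}(\mu\|\mu_*)+\ln\mathbb E_{\mu_*}e^F$. Together with Jensen's inequality, it gives

$$N\lambda u\le K+\ln\mathbb E_{\mu_*}\mathbb E\,e^{N\lambda X_\alpha}\qquad(\lambda>0).$$

By Hoeffding's lemma the last term is at most $N\lambda^2/2$, so $u\le\sqrt{2K/N}$. By (7), the expected gap is $e^\kappa u/2$.

For fair random labels the last term is at most $N\ln\cosh\lambda$, so $I(u)\le K/N$. The expected fit is $e^\kappa u$. ∎

For $\kappa>0$ we have $\sigma_t^2\ge2\kappa\big(p+\frac1{TM_t}\big)=2\kappa M_t/W_t$. Therefore

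$$K\le C\ln2+\frac T2\ln\frac{\pi^2}{2\kappa}. \tag{8}$$

### B. QNNs as Memories

Fix an integer $k\ge2$ and put $q=2^k$. A *word* is a string of $k$ bits. A circuit *stores $n$ words* if, for every list $v=(v_1,\dots,v_n)$ of words, there are angles $\theta(v)$ at which each input $i$ returns $v_i$ with probability at least $1-1/q$.

**Proposition 3.** There is an absolute constant $c$ such that, for every type and every $k\ge2$, a circuit of that type stores $n$ words with

$$nk\ge C-c\,(C/k+kT). \tag{9}$$

We measure angles in turns, $\vartheta=\theta/2\pi$. For an integer vector $s$, a *probe* prepares a qubit in $|+\rangle$ and applies the $t$-th noisy $Z$-rotation $|s_t|$ times, conjugated by $X$ when $s_t<0$. The resulting state satisfies

$$\langle X\rangle+i\langle Y\rangle=Ve^{2\pi i\,s\cdot\vartheta},\qquad V=(1-2p)^{\|s\|_1}.$$

If $p\|s\|_1\le1/4$, then the *visibility* $V$ is at least $1/2$.

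**Lemma 4.** Let $R_0=64q^3$ and let $h\ge1$ be an integer. Given $R_0q^{2(h-1)}$ probes with a common phase and a common visibility $V\ge1/2$, the phase can be estimated modulo $1$ with error below $1/(4q^h)$, with probability at least $1-1/q$.

*Proof.* Put $\tau=1/(4q^h)$ and $R=R_0q^{2(h-1)}$. Measure half of the probes in $X$ and half in $Y$. By Hoeffding's inequality, both sample means are within $\tau$ of their expectations, except with probability $4e^{-R\tau^2/4}=4e^{-q}\le1/q$. The argument of the resulting complex number then has error at most $\arcsin(2\sqrt2\tau)/2\pi\le\tau/\sqrt2$ turns. ∎

**Lemma 5.** Let $w=2^\nu$, where $\nu\ge0$, and let $m\ge1$ and $d\ge0$ be integers. A block of $w$ angles can encode words totalling at least

$$w\Big[(1-2/k)\log_2\big(q^dm\sqrt w\big)-1\Big] \tag{10}$$

bits, with the following property. Each word position has a vector $s\in\{0,\dots,m\}^w$, independent of the contents, such that $R_0q^{2d}$ probes of phase $s\cdot\vartheta$ and common visibility at least $1/2$ recover the word with probability at least $1-1/q$.

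*Proof.* **Step-1: Change coordinates.** Index the angles by the subsets $z$ of $\{1,\dots,\nu\}$. For real numbers $\varphi_a$ to be chosen, set $\vartheta_z=\sum_{a\supseteq z}(-1)^{|a\setminus z|}\varphi_a$. Then

$$s\cdot\vartheta=\sum_a\hat s(a)\varphi_a,\qquad \hat s(a)=\sum_{z\subseteq a}(-1)^{|a\setminus z|}s_z.$$

**Step-2: Choose triangular probes.** Let $Q=4q$. For each $a$, there are $\lceil2^{|a|-1}\rceil$ sets $z\subseteq a$ with $|a\setminus z|$ even. Put $J_a=\lfloor\log_Q(m\lceil2^{|a|-1}\rceil)\rfloor$.

For $0\le j\le J_a$, define $s^{a,j}$ as follows. Distribute the integer $Q^j$ over those sets, with at most $m$ on each. Put zero on the other subsets of $a$, and extend by $s_z=s_{z\cap a}$.

Then $\hat s(a)=Q^j$. If $a'\not\subseteq a$, toggling an element of $a'\setminus a$ cancels the terms of $\hat s(a')$ in pairs. Consequently

$$s^{a,j}\cdot\vartheta=Q^j\varphi_a+\big(\text{a linear form in the }\varphi_{a'}\text{ with }a'\subsetneq a\big). \tag{11}$$

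**Step-3: Write the words.** Assign one word to each level $j<J_a$, represented by a target phase in $q^{-1}\mathbb Z/\mathbb Z$. Assign $d+1$ words to level $J_a$, represented by a target in $q^{-(d+1)}\mathbb Z/\mathbb Z$.

Choose the $\varphi_a$ in order of increasing $|a|$, so that the linear form in (11) is already fixed. For $j=0,\dots,J_a$ in turn, shift $\varphi_a$ by at most $1/(2Q^j)$ so that level $j$ meets its target exactly modulo $1$. Later shifts disturb level $j$ by at most

$$Q^j\sum_{l>j}\frac1{2Q^l}\le\frac1{2(Q-1)}\le\frac1{4q},$$

and level $J_a$ is not disturbed.

**Step-4: Read and count.** Apply Lemma 4 with $h=d+1$ at level $J_a$ and with $h=1$ at the other levels. The estimate differs from the target by less than half the spacing between targets, so rounding recovers the words.

The mean of $|a|$ is $\nu/2$. The number of words is therefore

$$\sum_a(J_a+1+d)\ge w\Big[d+\frac{\log_2(m\sqrt w)-1}{k+2}\Big].$$

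Multiplying by $k$ gives (10). ∎

*Proof of Proposition 3.* First suppose that every $M_t$ equals $M$. Put $W_*=\min\{TM^2,M/p\}$, so that $b\le\frac12\log_2W_*+\frac12$. We choose parameters with

$$q^{2d}m^2w\ge2^{-O(k)}W_*, \tag{12}$$

and arrange that blocks from Lemma 5 occupy at least a fraction $1-2/k$ of the angles. Then (10) gives (9). There are three cases.

**Case 1: $pM\ge R_0/4$.** Take $w=1$ and $m=\lfloor1/(4p)\rfloor\ge1/(8p)$. Let $d$ be the largest integer with $mR_0q^{2d}\le M$. It is nonnegative because $mR_0\le R_0/(4p)\le M$.

A reading uses an angle at most $M$ times, and $p\|s\|_1\le1/4$. Also $q^{2d}m^2\ge Mm/(R_0q^2)$, which gives (12).

**Case 2: $pM<R_0/4$ and $M\ge R_0$.** Take $d=0$ and $m=\lfloor M/R_0\rfloor\ge M/(2R_0)$, so that $pm<1/4$. Let $w$ be the largest power of two not exceeding

$$\max\big\{1,\ \min\{T/k,\ 1/(4pm)\}\big\}.$$

A reading uses an angle at most $mR_0\le M$ times, and $p\|s\|_1\le pmw\le1/4$. Dividing the angles into blocks leaves at most $T/k$ unused. Finally, $m^2w\ge\frac12\min\{m^2T/k,\ m/(4p)\}$, which gives (12).

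**Case 3: $M<R_0$.** Here probes cannot be repeated, so we obtain the same phase from disjoint sets of angles. Take $m=1$ and $d=0$. Let $L=qR_0$, which is a power of two, and choose $R_0$ parallel classes of lines in the plane $\mathbb F_L^2$.

An *array* has a data block at each point of the plane and a parity block for each chosen line. A parity block holds the sum of the $L$ data blocks on its line. An array thus has $B=L^2+R_0L=(1+1/q)L^2$ blocks.

Let $w_0=\min\{T/(kB),\ 1/(4pL)\}$. Since $W_*\le R_0^2\min\{T,1/p\}$, we have $w_0\ge2^{-O(k)}W_*$. If $w_0<1$, then $b=O(k)$, and (9) holds with $n=0$ for large enough $c$. Otherwise let $w$ be the largest power of two not exceeding $w_0$, so that (12) holds. Form as many arrays as possible. Their data blocks occupy a fraction at least $(1-1/k)/(1+1/q)\ge1-2/k$ of the angles.

Each data block lies on $R_0$ chosen lines. On each of them it equals the parity block minus the other $L-1$ data blocks. A probe that applies $s$ to the parity block and $-s$ to those other blocks therefore has the required phase.

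These $R_0$ probes use disjoint sets of angles, because the lines meet only at the block being read. Each has weight $L\|s\|_1\le Lw\le1/(4p)$, so they share a visibility of at least $1/2$. No angle is used more than once.

**Unequal sharing.** Put angle $t$ in group $j=\lfloor\log_2M_t\rfloor$. Treat each nonempty group as a separate network of $T_j$ angles, each used $2^j$ times, and let $C_j$ be its capacity. The group's value of $W$ lies between $(T_j/4T)W_t$ and $W_t$ for each of its members $t$. Hence

$$C\ge\sum_jC_j\ge C-T-\frac12\sum_jT_j\log_2\frac T{T_j}.$$

Apply Gibbs' inequality with the distribution $(1-2^{-1/k})2^{-j/k}$ on $j\ge0$. Since $1-2^{-1/k}\ge1/(2k)$ and $M_t\le2(1+W_t)$,

$$\sum_jT_j\log_2\frac T{T_j}\le T\log_2(2k)+\frac1k\sum_t\log_2M_t\le T\log_2(2k)+\frac{2C+T}k.$$

Summing (9) over the groups now proves it for the whole type, with a larger $c$.

One fixed layout serves all addresses. Place the trainable gates in sequence on a spare qubit, and let the address control swaps that pass each probe through the gates it needs. ∎

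### C. From Memory to Learning

**Lemma 6.** Let $A(\ell)$ be the expected maximum of $2^k$ independent sums of $\ell$ fair signs. For all large $k$, uniformly in $\ell\ge1$,

$$A(\ell)\ge\big(1-O(k^{-1/2})\big)\,\ell\,\Phi(k/\ell).$$

*Proof.* If $\ell<k/2$, some sum equals $\ell$ except with probability at most $\exp(-2^{k/2})$, and the claim follows.

Let $\ell\ge k/2$. Then (5) gives $\ell\Phi(k/\ell)\ge\sqrt{k\ell/2}$. Put $u=(1-5/\sqrt k)\Phi(k/\ell)$ and $\lambda=\operatorname{artanh}u$. By convexity, $\ell I(u)\le(k-5\sqrt k)\ln2$.

Tilt the law of one sum $S$ by the density $e^{\lambda S}/\cosh^\ell\lambda$. By Chebyshev's inequality, the event $|S-\ell u|\le2\sqrt{\ell(1-u^2)}$ has tilted probability at least $3/4$. Since $\lambda\sqrt{1-u^2}\le u$ and $u^2\le2I(u)$, the logarithm of the density on this event is at most

$$\ell I(u)+2u\sqrt\ell\le(k-5\sqrt k)\ln2+2\sqrt{2k\ln2}\le k\ln2-\sqrt k.$$

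Thus $\Pr[S\ge\ell u-2\sqrt\ell]\ge\frac342^{-k}e^{\sqrt k}$. The maximum reaches $\ell u-2\sqrt\ell$ except with probability at most $\exp(-\frac34e^{\sqrt k})$, and its negative part has mean at most $\mathbb E|S|\le\sqrt\ell$. The claim follows because $\sqrt\ell\le\sqrt{2/k}\;\ell\Phi(k/\ell)$. ∎

*Proof of Theorem 1.* **Step-1: Upper bounds.** For (a) and (b), take $\kappa=1/b$. By (8), $K\le(1+O(b^{-1}\log b))\,C\ln2$. Now apply (6) and (4).

For (c), take $\kappa=1$. Since $b>0.4$, we have $K=O(C)$. A minimizer of $\widehat{\mathrm{err}}$ has expected excess error at most $\mathrm{Gap}(N)=O(\sqrt{C/N})$.

**Step-2: Lower bound in (a).** Take $k=\lceil\sqrt b\rceil$ in Proposition 3, so that $nk\ge(1-O(b^{-1/2}))C$. A record is a uniformly random pair $(i,g)$, where $i\le n$ is an address and $g$ is a function from words to signs. The network reads word $i$ and outputs the value of $g$ on the result.

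For a word $z$, let $S_i(z)$ be the sum of $y\,g(z)$ over the $N_i$ training records with address $i$. Given the addresses, these are $2^k$ independent sums of $N_i$ fair signs. Store at each address a word maximizing $S_i$.

The law of the word read does not depend on $g$. Address $i$ therefore contributes at least $(1-1/q)\max_zS_i(z)+(1/q)\min_zS_i(z)$ to $\sum_jy_jf_\theta(x_j)$. By symmetry this has conditional mean $(1-2/q)A(N_i)$, where $A(0)=0$. Lemma 6 and size-biasing of the binomial variable $N_1$ give

$$\mathrm{Fit}(N)\ge(1-2/q)\frac nN\,\mathbb E A(N_1)\ge\big(1-O(k^{-1/2})\big)\,\mathbb E\,\Phi\Big(\frac k{1+Z}\Big),$$

where $Z\sim\mathrm{Bin}(N-1,1/n)$.

Put $\ell_0=\max\{N/n,k\}$, so that $\Phi(k/\ell_0)=\Phi(nk/N)$. The mean and variance of $Z$ are at most $\ell_0$. By (4),

$$\mathbb E\,\Phi\Big(\frac k{1+Z}\Big)\ge\Phi\Big(\frac k{\ell_0}\Big)\Big(1-\frac{\mathbb E(1+Z-\ell_0)_+}{\ell_0}\Big)\ge\Phi\Big(\frac{nk}N\Big)\Big(1-\frac2{\sqrt k}\Big).$$

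One more use of (4) replaces $nk$ by $C$ and proves (a).

**Step-3: Lower bound in (b).** With fair random labels, $\mathrm{err}(\theta)=1/2$ for every $\theta$. Hence $\mathrm{Gap}(N)\ge\mathrm{Fit}(N)/2$, and the bound follows from (a) and (5).

**Step-4: Lower bound in (c).** There is a network with $D=\Omega(C)$ inputs such that every $v\in\{-1,1\}^D$ has angles satisfying $v_if_{\theta(v)}(i)\ge1/2$ for all $i$. If $b\ge b_0$, read the individual bits of the memory in Step-2. If $b<b_0$, take $D=T$ and $\theta_t\in\{0,\pi\}$. One probe measured in $X$ then reads a bit with error $p\le1/4$.

Put $\gamma=8\varepsilon\le1/2$. In task $v$, the input $i$ is uniform and $\mathbb E[y\mid i]=\gamma v_i$. The network attains error at most $\frac12-\frac\gamma4$. A classifier with mean output $\hat f$ therefore has excess error at least

$$\frac\gamma2\Big(\frac12-\frac1D\sum_iv_i\hat f(i)\Big). \tag{13}$$

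For two tasks that differ in one coordinate, the relative entropy between the training samples is $\frac ND\gamma\ln\frac{1+\gamma}{1-\gamma}\le4\gamma^2N/D$. For uniformly random $v$, Pinsker's inequality gives $\mathbb E[v_i\hat f(i)]\le\gamma\sqrt{2N/D}$ for every learner.

If $N<D/(32\gamma^2)$, this is below $1/4$, so the mean of (13) exceeds $\varepsilon$. Hence $N(\varepsilon)\ge D/(2048\,\varepsilon^2)$. ∎

### D. QNNs in Medical Image Analysis and Diagnosis

Table II specializes Theorem 1 to equal sharing. Its second column is accurate to within half a bit. Its third column is asymptotically exact as $b\to\infty$ and $N/C\to\infty$.

TABLE II: Comparison among noise regimes

| Regime | Bits per angle | $\mathrm{Gap}(N)$ | Bound in [3] |
|---|---|---|---|
| $p\le1/(MT)$ | $\log_2M+\frac12\log_2T$ | $\frac12\sqrt{T\ln(M^2T)/N}$ | $O(\sqrt{T\log(MT)/N})$ |
| $p\ge1/(MT)$ | $\frac12\log_2(M/p)$ | $\frac12\sqrt{T\ln(M/p)/N}$ | $O(\sqrt{T\log(MT)/N})$ |

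For noiseless rotations used once, the sharp constant in front of $\sqrt{T\ln T/N}$ is thus $1/2$. For fixed $M$ and fixed $p>0$, the number of labels required is $\Theta(T/\varepsilon^2)$. The factor $\log T$, which is necessary without noise, then disappears. The dependence on shots survives: in the noisy regime, doubling their number adds about half a bit of capacity per angle.

Proposition 2 also gives explicit guarantees. Changing one record changes the gap by at most $1/N$. By McDiarmid's inequality, with probability at least $1-\delta$, every $\theta$ satisfies

$$\mathrm{err}(\theta)\le\widehat{\mathrm{err}}(\theta)+e^\kappa\sqrt{\frac K{2N}}+\sqrt{\frac{\ln(1/\delta)}{2N}}. \tag{14}$$

As an illustration, take two sizes that appear in [1]: a circuit with six angles and a set of $6400$ images. Suppose that the images are independent, the classical layers are frozen, each angle is used once in each of $1000$ shots, and $p=10^{-3}$. With $\kappa=0$, we have $K\le3\ln(1+10^6\pi^2/4)<44.2$. By (14), with 95% confidence the true error exceeds the training error by less than $0.075$, whatever the encoding or the optimizer.

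## IV. CHALLENGES AND FUTURE DIRECTIONS

- *Specific Architectures:* The upper bounds hold for every network of a given type. The lower bounds use a purpose-built network with ideal fixed operations and synthetic tasks. A particular network on clinical data may need fewer labels.
- *Rate of Convergence:* The leading constants emerge only as $b$ grows, and we have not optimized the error term $O(b^{-1/4})$. At practical sizes, (14) is the statement to use.
- *Other Noise and Trainable Components:* The gain from noise requires dephasing along the rotation axis. The corresponding law for general trainable channels remains open. Trainable classical layers and trainable input scalings would need their own complexity terms.
- *Computational Advantage:* Our results concern the number of labels. They do not show that a QNN is easy to train, hard to simulate, or more accurate than a classical model.

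## V. CONCLUSION

The worst-case label requirement of a QNN with trainable rotations is determined by the capacity (3), which combines size, weight sharing, shots and noise. This study proves matching upper and lower bounds for all dephasing rates up to $1/4$. It also identifies the asymptotic constant in the generalization gap and the full curve for fitting random labels. These results quantify, in the worst case, the connection between scalability, noise and annotation cost that was left open in [1].

**Conflicts of interest**

None are declared.

**Data availability**

The study is theoretical and uses no data, experiments or simulations.
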